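\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\E{\mathbf E}
\def\B{\mathbb B}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\Y{\mathbb Y}
\def\Dic{\mathit{Dic}}
\def\dist{\operatorname{dist}}

\title{Sharp Rates for Greedy and Ensemble\\ Projection Pursuit Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Projection pursuit regression (PPR) builds a sum of ridge functions one direction at a time. We determine its rate of convergence, with backfitting, on the variation space of the activation $t_+^s$ in dimension $p$. When the design density is bounded above and below on the unit ball, the squared error after $k$ steps is $O(k^{-1-(2s+1)/(p-1)})$. This holds for the additive greedy algorithm of Zhan, Zhang and Xia with enough knots, and for the least squares rule of Friedman and Stuetzle. One explicit function shows that no sum of $k$ ridge functions does better. We then study the ensemble estimator that searches random subsets of $q$ predictors. With a small quadratic penalty in the refitting step, it attains the minimax rate $n^{-(q+2s+1)/(2q+2s+1)}$ with no logarithmic factor. This holds for every design on the ball, under a polynomial moment condition on the errors, and with a data-driven number of steps.
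\end{abstract}

\section{Introduction}

Projection pursuit regression, proposed by Friedman and Stuetzle \cite{FS}, represents the conditional mean $m(x)=\E(Y|X=x)$, $x\in\R^p$, by a sum of ridge functions,
\[
m(x)\approx \phi_1(\theta_1^\top x)+\dots+\phi_k(\theta_k^\top x).
\]
The directions $\theta_j$ are found one after another. After each new direction the earlier profiles $\phi_j$ may be adjusted, which is known as backfitting. Two questions are basic for this method. How small is the error after $k$ directions? How accurate is the fit computed from $n$ observations?

Zhan, Zhang and Xia \cite{ZZX} considered both questions for functions in the variation space of the neurons $(\theta^\top x+b)_+^s$. Their additive greedy algorithm (AGA) attaches $J$ neurons to each direction and refits all coefficients at every step. Their Theorem 1 bounds its squared error by $k^{-1-(2s+1)/(2p)}$, and for least squares selection of the direction they report $k^{-1}$. Their ensemble estimator (ePPR) searches a random subset of $q$ predictors at each step. Their Theorem 5 bounds its risk by $n^{-\alpha_*}\ln^4n$, where
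\[
\alpha_*=\frac{1+\frac{2s+1}{2q}}{1+\frac{2s+1}{2q}+(1+\frac1{2s})(1-\frac1{2q})}.
\]
The purpose of this paper is to replace both rates by the best possible ones.

\subsection{Related work and our contribution}

For the first question, two upper bounds are available elsewhere. The orthogonal greedy algorithm (OGA) uses one neuron per direction and has squared error $k^{-1-(2s+1)/p}$; see Siegel and Xu \cite{SXoga,SX} and Li and Siegel \cite{LS}. Polynomials of degree $N$ are sums of $O(N^{p-1})$ ridge functions, which gives $k^{-(2s+1)/(p-1)}$. Maiorov, Oskolkov and Temlyakov \cite{MOT} showed that projection pursuit attains such polynomial approximation rates under the uniform design.

For the second question, the minimax rate is attained up to logarithmic factors by global minimization over networks; see \cite{PN,YZ2} for $s=1$ and Li, Liu and Shi \cite{LLS} for general $s$ and independent sub-Gaussian errors. When the design has a bounded density and the errors are Gaussian, the exact order can be deduced from the entropy estimates of \cite{SX} and the general theory of \cite{YB}. The general analysis of greedy estimators in \cite{BCDD} gives $(\ln n/n)^{1/2}$.

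Our results are as follows.
\begin{itemize}
\item \textit{The exact rate of greedy PPR.} With backfitting, both selection rules have squared error $O(k^{-1-(2s+1)/(p-1)})$. This is faster than both rates above for every $s\ge0$ and $p\ge2$, and it is optimal among all sums of $k$ ridge functions. For ReLU in the plane the exponent is $4$, against $7/4$ in \cite{ZZX}, $5/2$ for OGA and $3$ for polynomials.
\item \textit{The exact minimax rate for ePPR.} With penalized refitting, ePPR satisfies an oracle inequality that has no logarithmic factor and no condition on the design. It gives the exponent $(q+2s+1)/(2q+2s+1)$, which exceeds $\alpha_*$ for all $s,q\ge1$; for $s=1$, $q=2$ it is $5/7$ against $14/23$. It also shows that the logarithm in the rate of \cite{LLS} can be avoided.
\item \textit{The number of directions.} Combining the two results, we find the smallest order of the number of ridge terms with which the minimax rate can be attained.
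\end{itemize}

\subsection{Organization of this paper}
Section \ref{s2} introduces the notation and gives the upper and lower bounds for the greedy algorithm. Section \ref{s3} treats the ensemble estimator, its stopping rule and its number of directions. The proofs are in Section \ref{s4}, and Section \ref{s5} discusses what remains open.

\section{PPR with greedy selection and backfitting}\label{s2}

Let $\B$ and $\Theta$ be the closed unit ball and the unit sphere of $\R^p$, with uniform probability measures $\lambda$ and $\tau$. The predictor $X$ has law $\mu$ on $\B$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2(\mu)$, and add the subscript $\lambda$ for $L^2(\lambda)$. Let $R_\theta$ be the space of square integrable functions of $\theta^\top x$.

Fix an integer $s\ge0$, and put $\sigma_s(t)=t^s\,\mathbb I(t>0)$ and $g_{\theta,b}(x)=\sigma_s(\theta^\top x+b)$. For $1\le q\le p$ let
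\[
\Dic_q=\{g_{\theta,b}:\ b\in[-2,2],\ \theta\in\Theta\text{ has at most $q$ nonzero coordinates}\}.
\]
The variation norm $\|h\|_{s,q}$ is the infimum of the total variations of the signed measures $\nu$ on these parameters with $h(x)=\int g_{\theta,b}(x)\,d\nu(\theta,b)$ for all $x\in\B$. We abbreviate $\|h\|_{s,p}$ to $\|h\|_s$. Clearly $\sup_\B|h|\le3^s\|h\|_{s,q}$, and in any $L^2$ space on $\B$,
\begin{equation}\label{dual}
|\langle f,h\rangle|\le\|h\|_{s,q}\sup_{g\in\Dic_q}|\langle f,g\rangle| .
\end{equation}
For a design with a density, $\|\cdot\|_s$ is the norm in Theorem 1 of \cite{ZZX}. Their statistical model is $m(x)=\sum_\iota m_\iota(\theta_\iota^\top x)$, where each $\theta_\iota$ involves $q$ predictors and $\sum_\iota\{\|m_\iota\|_\infty+TV(m_\iota^{(s)})\}<\infty$. By Taylor's formula such an $m$ has $\|m\|_{s,q}<\infty$. Throughout, $c$ and $C$ are positive constants that depend only on $s$, $p$ and the constants in the stated assumptions.

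\medskip\noindent
\textbf{Greedy PPR (population version).} Start with $m_0=0$ and $\delta_0=m$. At step $k\ge1$ choose a direction $\theta_k$ and a space $S_k\subseteq R_{\theta_k}$ by one of two rules.
\begin{itemize}
\item[(A)] \textit{Similarity.} Choose $g_{\theta_k,b_k}\in\Dic_p$ with $|\langle\delta_{k-1},g_{\theta_k,b_k}\rangle|\ge\frac12\sup_{g\in\Dic_p}|\langle\delta_{k-1},g\rangle|$. Let $S_k$ be spanned by this neuron and by the $g_{\theta_k,b}$ with $b=-2+4i/J$, $0\le i\le J$. Here $J\ge s+1$ is an integer.
\item[(B)] \textit{Least squares.} Choose $\theta_k$ with $\|\E(\delta_{k-1}|\theta_k^\top X)\|\ge\frac12\sup_\theta\|\E(\delta_{k-1}|\theta^\top X)\|$. Let $S_k=R_{\theta_k}$.
\end{itemize}
Then let $m_k$ be the projection of $m$ onto the closure $V_k$ of $S_1+\dots+S_k$, and put $\delta_k=m-m_k$.

\medskip
Rule (A) is AGA. The similarity maximized in \cite{ZZX} is largest at a single neuron, so the remaining knots are left undetermined there; we place them on a grid. Rule (B) is the rule of \cite{FS} with full backfitting. It is also the residual approximation rule of \cite{ZZX} with unrestricted profiles. For $p\ge2$ put
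\[
\rho=1+\frac{2s+1}{p-1}=\frac{p+2s}{p-1}.
\]

\begin{theorem}[upper bound]\label{upper}
Let $p\ge2$, $m\in L^2(\mu)$, $\|h\|_s<\infty$ and $k\ge1$. Suppose that $\mu$ has density $f_X$ with respect to $\lambda$.

\textup{(i)} If $f_X\le c_0$, then rule \textup{(A)} satisfies
\[
\|m-m_k\|^2\le\|m-h\|^2+C\|h\|_s^2\big(k^{-\rho}+k^{-1}J^{-(2s+1)}\big).
\]
In particular, the rate is $k^{-\rho}$ as soon as $J\ge k^{1/(p-1)}$.

\textup{(ii)} If $c_0^{-1}\le f_X\le c_0$, then rule \textup{(B)} satisfies
\[
\|m-m_k\|^2\le\max\big\{4\|m-h\|^2,\ C\|h\|_s^2\,k^{-\rho}\big\}.
\]
\end{theorem}

\begin{remark}
Rule (B) does not involve $s$ and has no tuning parameter, so (ii) holds for all $s$ at once. The exponent of \cite{ZZX} is described there as optimal, but their lower bound argument takes $J=1$. Part (i) shows that the extra knots improve even on the exponent of OGA.
\end{remark}

For the lower bound, let $e\in\{0,1\}$ have the parity of $s+1$, and define
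\[
m_*(x)=\int_\Theta\omega_1^e\,\sigma_s(\omega^\top x)\,d\tau(\omega).
\]
Then $\|m_*\|_s\le1$. Up to a constant factor, $m_*$ is $|x|^s$ for odd $s$ and $x_1|x|^{s-1}$ for even $s$.

\begin{theorem}[lower bound]\label{lower}
Let $p\ge2$ and $f_X\ge c_0^{-1}$. For every $k\ge1$, all directions $\theta_1,\dots,\theta_k$ and all $v\in R_{\theta_1}+\dots+R_{\theta_k}$,
\[
\|m_*-v\|^2\ge c\,k^{-\rho}.
\]
\end{theorem}

For odd $s$ this is a bound for a radial function, of the kind established by Oskolkov \cite{Osk} and by Konovalov, Leviatan and Maiorov \cite{KLM}. We give a short direct proof that covers both parities. Theorems \ref{upper} and \ref{lower} together identify the order of best ridge approximation on the variation ball, and show that greedy PPR attains it.

\section{Ensemble PPR estimator with penalized refitting}\label{s3}

Let $(X_i,Y_i)$, $i=1,\dots,n$, be i.i.d.\ copies of $(X,Y)$. Write $\varepsilon=Y-m(X)$ and $\Y=(Y_1,\dots,Y_n)$, and let $\|\cdot\|_n$ and $\langle\cdot,\cdot\rangle_n$ be the empirical norm and inner product. Fix $1\le q\le p$ and put
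\[
\gamma=1+\frac{2s+1}{q}.
\]
Our only assumption is that, for some $L>0$ and $r>2\gamma$,
\begin{equation}\label{ass}
\sup_\B|m|\le L,\qquad \E|\varepsilon|^r\le L^r .
\end{equation}
The law $\mu$ on $\B$ is arbitrary, and $\varepsilon$ may depend on $X$. Let $T$ denote truncation to $[-L,L]$.

\medskip\noindent
\textbf{Penalized ePPR.} Start with $\tilde m_0=0$. At step $k$ draw a subset $\A_k\subseteq\{1,\dots,p\}$ of size $q$, uniformly and independently of the data and the past. Choose $g_k\in\Dic_q$ such that $|\langle\Y-\tilde m_{k-1},g_k\rangle_n|$ is at least half of its supremum over the neurons that use only predictors in $\A_k$. A neuron may be chosen repeatedly. Let $\tilde m_k=\sum_{j\le k}a_jg_j$, where the coefficients attain
\begin{equation}\label{refit}
\mathcal L_k=\min_{a\in\R^k}\Big\{\Big\|\Y-\sum_{j\le k}a_jg_j\Big\|_n^2+\sum_{j\le k}j^{1-\gamma}a_j^2\Big\}.
\end{equation}
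From $B\ge1$ runs $\tilde m_{k,1},\dots,\tilde m_{k,B}$, form $\hat m_k^{ens}=B^{-1}\sum_{b=1}^BT\tilde m_{k,b}$.

\medskip
This is the estimator of \cite{ZZX} with one neuron per step, a fixed truncation level, and the penalty in \eqref{refit}. The penalty has no free constant, and each refit is still a linear problem. The selection rule also covers their variant that keeps the best of several random subsets. Selections are assumed measurable, and expectations below include the random subsets.

\subsection{Consistency rates}

\begin{theorem}[oracle inequality]\label{oracle}
Under \eqref{ass}, for all $n,k,B\ge1$,
\[
\E\|\hat m_k^{ens}-m\|^2\le C\inf_h\big\{\|m-h\|^2+\|h\|_{s,q}^2\,k^{-\gamma}\big\}+C\,\frac kn .
\]
The constant does not depend on $\mu$.
\end{theorem}

\begin{corollary}[minimax rates]\label{rates}
Assume \eqref{ass}.

\textup{(i)} If $\|m\|_{s,q}\le L$ and $k\asymp n^{1/(\gamma+1)}$, then
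\[
\E\|\hat m_k^{ens}-m\|^2\le Cn^{-\gamma/(\gamma+1)}=Cn^{-\frac{q+2s+1}{2q+2s+1}}.
\]

\textup{(ii)} Let $m(x)=\sum_{|\A|=q}m_\A(x_\A)$, where each $m_\A$ has H\"older norm of order $t$ at most $L$, and $0<t<(q+2s+1)/2$. If $k\asymp n^{q/(2t+q)}$, then $\E\|\hat m_k^{ens}-m\|^2\le Cn^{-2t/(2t+q)}$.
\end{corollary}

\begin{remark}
Neither rate can be improved by any estimator. To see this, let the errors be Gaussian, and let $m$ depend on $q$ given predictors that are uniform on their unit ball. The rate in (ii) is then the classical lower bound \cite{Stone}. By \cite[Theorem 1]{MSX}, the class in (i) contains an $L^2$ Sobolev ball of order $t=(q+2s+1)/2$. The same classical bound applies to that ball, and $2t/(2t+q)=\gamma/(\gamma+1)$.
\end{remark}

\subsection{Stopping rule}

Suppose that $2n$ observations are available. Use the first $n$ to compute $\hat m_k^{ens}$ for $k$ in $\mathcal K=\{1,2,4,\dots\}\cap[1,n]$. Let $\hat k\in\mathcal K$ minimize the squared prediction error on the other $n$.

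\begin{theorem}[data-driven stopping]\label{stop}
Under \eqref{ass},
\[
\E\|\hat m_{\hat k}^{ens}-m\|^2\le3\min_{k\in\mathcal K}\E\|\hat m_k^{ens}-m\|^2+Cn^{-r/(r+2)}\ln(2n).
\]
\end{theorem}

Since $r>2\gamma$, the last term is $o(n^{-\gamma/(\gamma+1)})$. One estimator therefore attains all the rates of Corollary \ref{rates}, without knowing which model holds.

\subsection{The number of directions}

The ensemble has up to $Bk$ directions, but it can be compressed without further use of the data. Let $\bar m=B^{-1}\sum_b\tilde m_{k,b}$ be the untruncated average. Apply $K$ steps of rule (A) to the target $\bar m$ in $L^2(\lambda)$, with $J\ge K^{1/(p-1)}$, and call the result $\check m$.

\begin{corollary}\label{few}
Let $q=p\ge2$, $f_X\le c_0$ and $\|m\|_s\le L$, and assume \eqref{ass}. If $k\asymp n^{1/(\gamma+1)}$ and $K\asymp n^{\gamma/(\rho(\gamma+1))}$, then $\check m$ is a sum of $K$ ridge functions and $\|\check m-m\|^2=O_p(n^{-\gamma/(\gamma+1)})$.
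\end{corollary}

When $f_X$ is also bounded below, Theorem \ref{lower} shows that no estimator with $o(K)$ ridge terms attains this rate at $m=m_*$.

\section{Proofs}\label{s4}

We begin with two facts about Hilbert spaces. The first is the usual recursion for orthogonal greedy algorithms \cite{BCDD,SXoga}. The second is a regularized form of the determinant argument of \cite{SXoga,LS}.

\begin{lemma}\label{rec}
Let $\{0\}=V_0\subseteq V_1\subseteq\cdots$ be closed subspaces of a Hilbert space, let $y$ and $h$ be vectors, and let $\delta_j$ be the component of $y$ orthogonal to $V_j$. Suppose that for each $j$ in a nonempty set $G\subseteq\{1,\dots,k\}$ there is $w_j\in V_j$ with
\[
|\langle\delta_{j-1},h\rangle|\le2M|\langle\delta_{j-1},w_j\rangle|,\qquad \dist(w_j,V_{j-1})\le\eta .
\]
Then $\|\delta_k\|^2\le\|y-h\|^2+16M^2\eta^2/|G|$.
\end{lemma}

\begin{proof}
The numbers $\Delta_j=\|\delta_j\|^2-\|y-h\|^2$ are nonincreasing, and we may assume $\Delta_k>0$. Let $j\in G$. The identity $\|\delta_{j-1}\|^2=\langle\delta_{j-1},h\rangle+\langle\delta_{j-1},y-h\rangle$ gives
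\[
\Delta_{j-1}\le2\langle\delta_{j-1},h\rangle\le4M|\langle\delta_{j-1},w_j\rangle|.
\]
Projecting $\delta_{j-1}$ on the component of $w_j$ orthogonal to $V_{j-1}$ yields $\Delta_j\le\Delta_{j-1}-\Delta_{j-1}^2/(4M\eta)^2$. Hence $\Delta_j^{-1}\ge\Delta_{j-1}^{-1}+(4M\eta)^{-2}$. Sum over $j\in G$.
\end{proof}

\begin{lemma}\label{det}
Let $f_1,\dots,f_l$ be vectors in a Hilbert space and let $\alpha>0$. Suppose that, for each integer $i\ge0$, all of them lie within distance $A(i+1)^{-\alpha}$ of one subspace of dimension at most $i$. Then for at least $l/2$ indices $j$ there is $a\in\R^{j-1}$ with
\[
\Big\|f_j-\sum_{i<j}a_if_i\Big\|^2+l^{-2\alpha}|a|^2\le C(A,\alpha)\,l^{-2\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\kappa_1\ge\dots\ge\kappa_l$ be the eigenvalues of the Gram matrix $\Sigma$. The hypothesis gives $\sum_{u>i}\kappa_u\le lA^2(i+1)^{-2\alpha}$. Taking $i=\lfloor u/2\rfloor$, we get $\kappa_u\le Cl\,u^{-1-2\alpha}$. Since $l^l/l!\le e^l$,
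\[
\det(I+l^{2\alpha}\Sigma)\le\prod_{u=1}^lC(l/u)^{1+2\alpha}\le C_1^l .
\]
The matrix $I+l^{2\alpha}\Sigma$ is the Gram matrix of the vectors $(l^\alpha f_j,\mathbf e_j)$, where the $\mathbf e_j$ are orthonormal. By Gram--Schmidt, its determinant is
\[
\prod_{j=1}^l\Big(1+\min_a\Big\{l^{2\alpha}\Big\|f_j-\sum_{i<j}a_if_i\Big\|^2+|a|^2\Big\}\Big).
\]
Every factor is at least $1$, so at least half of them are at most $C_1^2$.
\end{proof}

\subsection{Proofs for Section \ref{s2}}

We use the ridge polynomial decomposition of $L^2(\lambda)$; see \cite{Pet}. Let $\mathcal V_d$ consist of the polynomials of degree at most $d$ that are orthogonal to all polynomials of lower degree. Its dimension is $D_d=\binom{d+p-1}{p-1}\asymp(d+1)^{p-1}$. Let $\Pi_N$ be the projection onto $\mathcal V_0\oplus\dots\oplus\mathcal V_N$.

Under $\lambda$, $\theta^\top x$ has density proportional to $(1-t^2)^{(p-1)/2}$. Let $u_d$ be the orthonormal polynomials of this density, and put $U_{d,\theta}(x)=u_d(\theta^\top x)$. Then $U_{d,\theta}$ is a unit vector in $\mathcal V_d$. Moreover, for $f\in\mathcal V_d$ and $F(\omega)=\langle f,U_{d,\omega}\rangle_\lambda$,
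\begin{equation}\label{frame}
f=D_d\int_\Theta F(\omega)U_{d,\omega}\,d\tau(\omega),\qquad \|f\|_\lambda^2=D_d\int_\Theta F^2\,d\tau .
\end{equation}

These known facts have two consequences. First, the $\mathcal V_d$ component of any element of $R_\theta$ is a multiple of $U_{d,\theta}$, so $\Pi_NR_\theta\subseteq R_\theta$. Second, only the leading term of $u_d$ contributes to $F$, so $F$ belongs to the space $\mathcal H_d$ of homogeneous polynomials of degree $d$. The map $f\mapsto F$ is injective and $\dim\mathcal H_d=D_d$, so every element of $\mathcal H_d$ arises in this way.

\begin{lemma}\label{coef}
Write $g_{\theta,b}=\sum_d\beta_d(b)U_{d,\theta}$. Then $|\beta_d(b)|\le C(d+1)^{-s-1}$ for all $b\in[-2,2]$, and consequently
\begin{equation}\label{tail}
\|g_{\theta,b}-\Pi_Ng_{\theta,b}\|_\lambda\le C(N+1)^{-s-1/2}.
\end{equation}
If $d-s-1$ is even and nonnegative, then $|\beta_d(0)|\ge c\,d^{-s-1}$.
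\end{lemma}

\begin{proof}
For $d\le s$ use $|g_{\theta,b}|\le3^s$. Let $d\ge s+1$. If $|b|\ge1$, then $\beta_d(b)=0$, so let $|b|<1$. The orthonormal polynomials $u_d^{(a)}$ for the weight $(1-t^2)^a$ satisfy
\[
\big\{(1-t^2)^{a+1}u_{d-1}^{(a+1)}(t)\big\}'=-\sqrt{d(d+2a+1)}\,(1-t^2)^au_d^{(a)}(t).
\]
Applying this $s+1$ times and integrating by parts, we obtain
\[
|\beta_d(b)|\asymp d^{-s-1}(1-b^2)^{a}\,\big|u_{d-s-1}^{(a)}(-b)\big|,\qquad a=\tfrac{p-1}2+s+1 .
\]
It remains to use the classical bounds $(1-t^2)^{a/2+1/4}|u_i^{(a)}(t)|\le C$ and $|u_{2i}^{(a)}(0)|\ge c$, which hold uniformly in $i$; see \cite[\S4.7 and \S7.33]{Sz}.
\end{proof}

\noindent\textit{Proof of Theorem \ref{upper}(i).}
The point is that most new directions can be reproduced by earlier ones, for all knots at once. Put $\Phi(\theta)=\sum_d(d+1)^{-s-1}U_{d,\theta}$. By Lemma \ref{coef} and the orthogonality of the spaces $\mathcal V_d$, for all coefficients $a_i$ and every $b\in[-2,2]$,
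\begin{equation}\label{dom}
\Big\|\sum_ia_ig_{\theta_i,b}\Big\|_\lambda\le C\Big\|\sum_ia_i\Phi(\theta_i)\Big\|_\lambda .
\end{equation}
As a function of $\theta$, $\Pi_N\Phi(\theta)$ is a vector-valued polynomial of degree at most $N$. Scalar polynomials of that degree, restricted to $\Theta$, form a space of dimension at most $2D_N$. Hence the vectors $\Pi_N\Phi(\theta)$, $\theta\in\Theta$, span a space of dimension at most $2D_N$. Also $\|\Phi(\theta)-\Pi_N\Phi(\theta)\|_\lambda\le C(N+1)^{-s-1/2}$.

Thus Lemma \ref{det} applies to $\Phi(\theta_1),\dots,\Phi(\theta_k)$ with $\alpha=(2s+1)/(2(p-1))$. By \eqref{dom}, there is a set $G$ of at least $k/2$ indices $j$, each with coefficients $a_i$, such that
\begin{equation}\label{good}
\sup_{b\in[-2,2]}\Big\|g_{\theta_j,b}-\sum_{i<j}a_ig_{\theta_i,b}\Big\|_\lambda\le Ck^{-\alpha}.
\end{equation}

Fix $j\in G$, and take $s+1$ consecutive grid points $b^{(u)}$ within distance $4(s+1)/J$ of $b_j$. Lagrange interpolation gives weights $\ell_u$ with $\sum_u|\ell_u|\le C$ and $\sum_u\ell_u(t+b^{(u)})^s=(t+b_j)^s$. The function $g_{\theta_j,b_j}-\sum_u\ell_ug_{\theta_j,b^{(u)}}$ vanishes outside a slab of width $C/J$, and is at most $CJ^{-s}$ in absolute value inside it. Its $L^2(\lambda)$ norm is therefore at most $CJ^{-s-1/2}$.

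Now apply \eqref{good} at each $b^{(u)}$. Since $g_{\theta_i,b^{(u)}}\in V_{j-1}$ for $i<j$, and $f_X\le c_0$, we find that in $L^2(\mu)$
\[
\dist(g_{\theta_j,b_j},V_{j-1})\le C\big(k^{-\alpha}+J^{-s-1/2}\big).
\]
By \eqref{dual}, Lemma \ref{rec} applies with $y=m$, $w_j=g_{\theta_j,b_j}$ and $M=\|h\|_s$. This gives the claim, because $\rho=1+2\alpha$.\hfill$\Box$

\medskip
\noindent\textit{Proof of Theorem \ref{upper}(ii).}
The norms of $L^2(\mu)$ and $L^2(\lambda)$ are equivalent. Put $M=\|h\|_s$. We may assume $\|\delta_k\|>2\|m-h\|$. Then $M>0$, and the same inequality holds for every $\delta_j$ with $j\le k$. Fix $j<k$, and write $\delta=\delta_j$ and $\Lambda=\sup_\theta\|\E(\delta|\theta^\top X)\|$. Every ridge function $\phi$ satisfies
\begin{equation}\label{ridge}
|\langle\delta,\phi\rangle|\le\Lambda\|\phi\|\le C\Lambda\|\phi\|_\lambda .
\end{equation}

For any $N\ge0$ we have $\Pi_NV_j\subseteq V_j$, and hence $\langle\delta,\Pi_Nm_j\rangle=0$. This is where backfitting is used. It follows that
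\begin{equation}\label{three}
\|\delta\|^2=\langle\delta,m-h\rangle+\langle\delta,h-\Pi_Nh\rangle+\langle\delta,\Pi_N(h-m_j)\rangle .
\end{equation}
The first term is at most $\|\delta\|^2/2$. The function $h-\Pi_Nh$ is an integral of the ridge functions $g_{\theta,b}-\Pi_Ng_{\theta,b}$. By \eqref{tail} and \eqref{ridge}, the second term is therefore at most $C\Lambda M(N+1)^{-s-1/2}$.

For the third term we use \eqref{frame}, as in \cite{MOT}. Write $P=\Pi_N(h-m_j)=\sum_{d\le N}f_d$ with $f_d\in\mathcal V_d$. Then $P=\int\phi_\omega\,d\tau(\omega)$, where $\phi_\omega=\sum_{d\le N}D_dF_d(\omega)U_{d,\omega}$ is a ridge function, and
\[
\int\|\phi_\omega\|_\lambda^2\,d\tau(\omega)=\sum_{d\le N}D_d\|f_d\|_\lambda^2\le D_N\|h-m_j\|_\lambda^2\le CD_N\|\delta\|^2 .
\]
By \eqref{ridge}, the third term is at most $C\Lambda D_N^{1/2}\|\delta\|$. Thus \eqref{three} gives
\[
\|\delta\|^2\le C\Lambda\big\{M(N+1)^{-s-1/2}+(N+1)^{(p-1)/2}\|\delta\|\big\}.
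\]

Since $\|\delta\|\le\|m\|\le3^sM+\|\delta\|/2$, the ratio $M/\|\delta\|$ is bounded away from zero. We can therefore choose $N$ with $N+1\asymp(M/\|\delta\|)^{2/(p+2s)}$, which yields
\[
\Lambda\ge c\,\|\delta\|\,(\|\delta\|/M)^{1/\rho}.
\]
Rule (B) guarantees $\|\delta_{j+1}\|^2\le\|\delta_j\|^2-\Lambda^2/4$. So $x_j=\|\delta_j\|^2/M^2$ satisfies $x_{j+1}\le x_j(1-cx_j^{1/\rho})$. The inequality $(1-y)^{-1/\rho}\ge1+y/\rho$ then gives $x_{j+1}^{-1/\rho}\ge x_j^{-1/\rho}+c/\rho$. Summing over $j<k$, we obtain $x_k\le Ck^{-\rho}$.\hfill$\Box$

\medskip
\noindent\textit{Proof of Theorem \ref{lower}.}
It suffices to treat $\mu=\lambda$. Let $a_0$ be the least integer with $D_{a_0}\ge2pk$ and $2a_0\ge s+1$, so that $a_0\le Ck^{1/(p-1)}$. Fix $a\ge a_0$ and put $d=2a+e$.

The elements of $\mathcal H_a$ that vanish at $\theta_1,\dots,\theta_k$ form a space of dimension at least $D_a-k$. Let $\{G_i\}$ be a basis of this space, orthonormal in $L^2(\tau)$, and put $G=D_a^{-1}\sum_iG_i^2$. For a full orthonormal basis of $\mathcal H_a$, the sum of squares is rotation invariant and hence equals $D_a$ on $\Theta$. Therefore
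\[
0\le G\le1\ \text{ on }\Theta,\qquad G(\theta_1)=\dots=G(\theta_k)=0,\qquad\int(1-G)\,d\tau\le\frac k{D_a}\le\frac1{2p}.
\]

Let $f\in\mathcal V_d$ correspond to $F(\omega)=\omega_1^eG(\omega)\in\mathcal H_d$. Then $\|f\|_\lambda^2\le D_d$ by \eqref{frame}. Since $F(\theta_j)=0$ for all $j$, we have $\langle f,v\rangle_\lambda=0$. On the other hand, $\int\omega_1^{2e}\,d\tau\ge1/p$, so
\[
|\langle f,m_*\rangle_\lambda|=|\beta_d(0)|\int\omega_1^{2e}G\,d\tau\ge\frac{|\beta_d(0)|}{2p}.
\]
The integer $d-s-1$ is even and nonnegative. By Lemma \ref{coef}, the $\mathcal V_d$ component of $m_*-v$ thus has squared norm at least $c\,d^{-2s-2}/D_d\ge c\,a^{-2s-p-1}$. Summing over $a\ge a_0$ gives $\|m_*-v\|_\lambda^2\ge c\,a_0^{-(p+2s)}\ge c\,k^{-\rho}$.\hfill$\Box$

\subsection{Proofs for Section \ref{s3}}

Let $\mathcal F=\{h:\|h\|_{s,q}\le1\}$, and let $\mathcal N$ denote covering numbers. The next lemma extends estimates of \cite{SX} from Lebesgue measure to arbitrary measures. It combines their local interpolation with a use of Haussler's theorem borrowed from \cite{Mat,Sie}, and with a multiscale form of Maurey's argument in the spirit of \cite{BP}.

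\begin{lemma}\label{ent}
Let $Q$ be any probability measure on $\B$. The following hold in $L^2(Q)$, with $C$ depending only on $s$ and $p$.

\textup{(a)} For each $i\ge0$, all of $\Dic_q$ lies within distance $C(i+1)^{-(\gamma-1)/2}$ of one subspace of dimension at most $i$.

\textup{(b)} $\ln\mathcal N(\epsilon,\mathcal F)\le C\epsilon^{-2/\gamma}$ for all $\epsilon>0$.
\end{lemma}

\begin{proof}
\textit{Partitions.} Fix a set of $q$ predictors and work in $\R^q$. For $z=(\theta,b)$ put $\ell_z(x)=\theta^\top x+b$ and $H_z=\{\ell_z>0\}$. Let $\lambda'$ be uniform on the ball of radius $3$. Let $Q'$ be the average of $\lambda'$ and the marginal of $Q$, and put $\varrho(z,z')=Q'(H_z\triangle H_{z'})$.

We have $\lambda'(H_z)=\Psi(b)$ and $\int_{H_z}x\,d\lambda'=\psi(b)\theta$. On $[-2,2]$, the functions $\Psi'$ and $\psi$ are bounded away from zero, and $\psi$ is Lipschitz. Hence
\begin{equation}\label{eucl}
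|\theta-\theta'|+|b-b'|\le C\varrho(z,z').
\end{equation}
The half-spaces fall into $2q$ classes of the form $\{\pm x_i+\phi(x)>0\}$, where $\phi$ ranges over a $q$-dimensional vector space. Each class has VC dimension at most $q$. Haussler's theorem \cite[Corollary 1]{Hau} states that such a class has $\epsilon$-packing number at most $C\epsilon^{-q}$ in $L^1$ of any probability measure. So there are $2^{-j}$-nets for $\varrho$ with at most $C2^{jq}$ points.

Given a final level $j_1$, map each $z$ to a nearest point of the net of level $j_1$. Then map each net point to a nearest point of the preceding net. The fibres form nested partitions of levels $j=0,\dots,j_1$. Level $j$ has at most $C2^{jq}$ cells, each of $\varrho$-diameter at most $4\cdot2^{-j}$. We do this separately for each of the $\binom pq$ sets of predictors.

\textit{Approximation in a cell.} Consider a cell of level $j$. The polynomials $\ell_z^s$, with $z$ in the cell, span a space of dimension $D\le\binom{q+s}s$. Choose among them a basis $\ell_{z_1}^s,\dots,\ell_{z_D}^s$ whose absolute determinant is at least half of the supremum. By Cramer's rule, each $z$ in the cell has $\ell_z^s=\sum_ia_i\ell_{z_i}^s$ with $|a_i|\le2$.

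The function $g_z-\sum_ia_ig_{z_i}$ then vanishes outside $\bigcup_i(H_z\triangle H_{z_i})$, a set of $Q$-measure at most $C2^{-j}$. At a point of the unit ball in that set, one of the numbers $\ell_z(x),\ell_{z_i}(x)$ is positive and another is not. By \eqref{eucl}, all of them are at most $C2^{-j}$ in absolute value. So $g_z$ is within $C2^{-j(s+1/2)}$ of the span of the $g_{z_i}$. Adding these spans over all cells of level $j$ proves (a).

\textit{Entropy.} Let $g^{(j)}$ be the projection of $g\in\Dic_q$ onto the span attached to its cell of level $j$, and put $g^{(-1)}=0$. The increment $g^{(j)}-g^{(j-1)}$ has norm at most $C2^{-j(s+1/2)}$. Because the partitions are nested, it lies in one of $C2^{jq}$ subspaces of bounded dimension.

Take orthonormal bases of these subspaces, together with their negatives. The increment then lies in $C2^{-j(s+1/2)}K_j$, where $K_j$ is the convex hull of a symmetric set of $M_j\le C2^{jq}$ unit vectors. By convexity, each element of $\mathcal F$ is within $C2^{-j_1(s+1/2)}$ of $\sum_{j\le j_1}C2^{-j(s+1/2)}K_j$. Each point of $K_j$ is within $l^{-1/2}$ of an average of $l$ of these unit vectors, as random sampling shows. There are at most $\binom{M_j+l}l$ such averages.

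Fix an integer $j_0\ge0$ and put
\[
t_j=2^{j_0q+(j_0-j)(2s+1)+|j-j_0|/2},\qquad l_j=\lceil t_j\rceil .
\]
Let $j_1\ge j_0$ be the last index with $t_j\ge1$, and use $l_j$ terms at level $j$. We have
\[
2^{-j(s+1/2)}t_j^{-1/2}=2^{-j_0q\gamma/2}\,2^{-|j-j_0|/4}.
\]
Since also $t_{j_1+1}<1$, the total error, including the remainder, is at most $C2^{-j_0q\gamma/2}$. Furthermore,
\[
\ln\binom{M_j+l_j}{l_j}\le
\begin{cases}
M_j\ln\{e(1+l_j/M_j)\}\le C2^{jq}(1+j_0-j),&j\le j_0,\\
l_j\ln\{e(1+M_j/l_j)\}\le C2^{j_0q}2^{-(j-j_0)/2}(1+j-j_0),&j_0<j\le j_1 .
\end{cases}
\]
These bounds sum to at most $C2^{j_0q}$, which proves (b).
\end{proof}

Put $\vartheta=1/\gamma<1$. We use the following case of \cite[Lemma 8.4]{vdG}. Let $\mathcal G$ be a class of functions on $n$ fixed points, with $\sup_g\|g\|_n\le A$ and $\ln\mathcal N(\epsilon,\mathcal G)\le A\epsilon^{-2\vartheta}$ in the norm $\|\cdot\|_n$. Let $W_1,\dots,W_n$ be independent and centred, with $|W_i|\le1$. Then
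\begin{equation}\label{vdg}
\sup_{g\in\mathcal G}\frac{\sqrt n\,|\langle W,g\rangle_n|}{\|g\|_n^{1-\vartheta}}
\quad\text{has fourth moment at most }C(A,\vartheta),
\end{equation}
where $0/0=0$; the cited lemma in fact gives a sub-Gaussian tail. We also use the elementary bound
\begin{equation}\label{young}
x^{1-\vartheta}y^{\vartheta}\le\sqrt k\,(x^2+k^{-\gamma}y^2)^{1/2},\qquad x,y\ge0 .
\end{equation}
Below, $\xi_1,\dots,\xi_n$ are independent random signs. The suprema over $v$ can be restricted to a countable set of finite networks, so they are measurable.

\begin{lemma}\label{emp}
Assume \eqref{ass}.

\textup{(a)} There is a random variable $Z$ with $\E Z^2\le C$ such that, for all $k\ge1$ and all $v$ of finite variation norm,
\[
|\langle\varepsilon,v\rangle_n|\le Z\sqrt{k/n}\,\big(\|v\|_n^2+k^{-\gamma}\|v\|_{s,q}^2\big)^{1/2}.
\]

\textup{(b)} For a fixed function $h$, put $u_v=T(h+v)-Th$. Then
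\[
\mathcal R=\sup_v\big\{\|u_v\|^2-2\|u_v\|_n^2-k^{-\gamma}\|v\|_{s,q}^2\big\}
\quad\text{satisfies}\quad 0\le\mathcal R,\qquad\E\mathcal R\le Ck/n .
\]
\end{lemma}

\begin{proof}
(a) For $w\in\R^n$ put $Z(w)=\sup_{v\in\mathcal F}\sqrt n\,|\langle w,v\rangle_n|/\|v\|_n^{1-\vartheta}$. By homogeneity and \eqref{young}, the stated inequality holds with $Z=Z(\varepsilon)$. Given the design, $Z(\cdot)$ is a seminorm and the errors are independent and centred. Symmetrization therefore gives $\E Z^2\le4\E Z(\xi\varepsilon)^2$.

Let $I_0=\{i:|\varepsilon_i|\le1\}$ and $I_j=\{i:2^{j-1}<|\varepsilon_i|\le2^j\}$ for $j\ge1$, and put $\pi_j=|I_j|/n$. Condition on the data, and apply \eqref{vdg} to the points of $I_j$ with $W_i=2^{-j}\xi_i\varepsilon_i$. Lemma \ref{ent}(b) supplies the entropy condition. The empirical norm of $v$ on $I_j$ is at most $\pi_j^{-1/2}\|v\|_n$. Hence
\[
Z(\xi\varepsilon)\le\sum_j2^j\pi_j^{\vartheta/2}Z_j,
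\]
where each $Z_j$ has conditional fourth moment at most $C$. Since $\E\pi_j^\vartheta\le(\E\pi_j)^\vartheta\le C2^{-jr\vartheta}$, Minkowski's inequality gives $(\E Z^2)^{1/2}\le C\sum_j2^{j(1-r/(2\gamma))}\le C$.

(b) Taking $v=0$ shows that $\mathcal R\ge0$. For the upper bound we symmetrize with an offset, as in \cite{LRS}. Let $\|\cdot\|_{n'}$ be the empirical norm of an independent sample. By Jensen's inequality, $\|u_v\|^2$ may be replaced by $\|u_v\|_{n'}^2$. Write
\[
\|u\|_{n'}^2-2\|u\|_n^2=\tfrac32\big(\|u\|_{n'}^2-\|u\|_n^2\big)-\tfrac12\big(\|u\|_{n'}^2+\|u\|_n^2\big).
\]
Exchanging the two samples at random and splitting the supremum, we get
\begin{equation}\label{offset}
\E\mathcal R\le\E\sup_v\big\{3\langle\xi,u_v^2\rangle_n-\|u_v\|_n^2-k^{-\gamma}\|v\|_{s,q}^2\big\}.
\end{equation}

For $j\ge0$ define $M_j$ by $k^{-\gamma}M_j^2=4^jk/n$. We have $u_v^2\le2L|u_v|\le2L|v|$ and $|u_v^2-u_{v'}^2|\le4L|v-v'|$. By Lemma \ref{ent}(b), the class $\{u_v^2/M_j:\|v\|_{s,q}\le M_j\}$ satisfies the conditions of \eqref{vdg}, uniformly in $j$. With \eqref{young}, this gives variables $Z_j$ with $\E Z_j^4\le C$ such that, whenever $\|v\|_{s,q}\le M_j$,
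\[
3\langle\xi,u_v^2\rangle_n\le Z_j\sqrt{k/n}\,\big(\|u_v\|_n^2+4^jk/n\big)^{1/2}
\le\tfrac18\big(\|u_v\|_n^2+4^jk/n\big)+2Z_j^2k/n .
\]
For the least such $j$ we have $k^{-\gamma}\|v\|_{s,q}^2\ge(4^{j-1}-1)k/n$. The expression in braces in \eqref{offset} is then at most $(1+2Z_j^2-4^j/8)k/n$. Finally, $(x-y)_+\le x^2/y$ for $x,y>0$, so $\sum_j\E(2Z_j^2-4^j/8)_+\le C\sum_j4^{-j}\le C$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{oracle}.}
By convexity it suffices to consider one run. Fix $h$ with $M=\|h\|_{s,q}<\infty$, and put $\alpha=(\gamma-1)/2$.

\textit{Step 1: training error.} In the Hilbert space $(\R^n,\|\cdot\|_n)\oplus\ell^2$, put $y=(\Y,0)$ and $w_j=(g_j,j^{-\alpha}\mathbf e_j)$. Let $V_j$ be the span of $w_1,\dots,w_j$. Then \eqref{refit} is the projection of $y$ onto $V_k$, and its residual $\delta_k$ has squared norm $\mathcal L_k$. Since $\delta_{j-1}$ has no component along $\mathbf e_j$,
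\[
\langle\delta_{j-1},w_j\rangle=\langle\Y-\tilde m_{j-1},g_j\rangle_n,\qquad
\langle\delta_{j-1},(h,0)\rangle=\langle\Y-\tilde m_{j-1},h\rangle_n .
\]

Order the subsets of size $q$ once and for all. Call step $j$ successful if $\A_j$ is the first subset whose neurons have the largest supremum of $|\langle\Y-\tilde m_{j-1},g\rangle_n|$. That subset is determined before $\A_j$ is drawn. So the number $N$ of successful steps up to $k$ is binomial with success probability $1/\binom pq$, and Chernoff's bound gives $\E(1+N)^{-\gamma}\le Ck^{-\gamma}$. At a successful step, the first condition of Lemma \ref{rec} holds for $(h,0)$, by \eqref{dual}.

Suppose $N\ge1$, and keep the last $l=\lceil N/2\rceil$ successful steps. Their indices satisfy $j\ge l$, so $j^{-\alpha}\le l^{-\alpha}$. Apply Lemma \ref{det} to their neurons, using Lemma \ref{ent}(a) for the empirical measure. At least $l/2$ of these steps then have $\dist(w_j,V_{j-1})\le Cl^{-\alpha}$. Lemma \ref{rec} gives
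\[
\mathcal L_k\le\|\Y-h\|_n^2+CM^2N^{-\gamma}.
\]
If $N=0$, we use instead
\[
\mathcal L_k\le\|\Y\|_n^2=\|\Y-h\|_n^2+2\langle\varepsilon,h\rangle_n+2\langle m-h,h\rangle_n+\|h\|_n^2,
\]
together with Lemma \ref{emp}(a) for $k=1$. In both cases,
\begin{equation}\label{train}
\mathcal L_k\le\|\Y-h\|_n^2+\Gamma,\qquad\Gamma=\|m-h\|_n^2+CM^2(1+N)^{-\gamma}+Z^2/n .
\end{equation}

\textit{Step 2: error at the design points.} Let $P=\sum_{j\le k}j^{1-\gamma}a_j^2$ be the fitted penalty, and put
\[
v=\tilde m_k-h,\qquad S=\|\tilde m_k-m\|_n^2+P+\|m-h\|_n^2+M^2k^{-\gamma}.
\]
By the Cauchy--Schwarz inequality, $\sum_j|a_j|\le k^{\gamma/2}P^{1/2}$. The penalty thus controls the variation norm of the fit, and
\begin{equation}\label{vS}
\|v\|_n^2\le2S,\qquad k^{-\gamma}\|v\|_{s,q}^2\le2S .
\end{equation}
Expanding the squares in \eqref{train} gives $\|\tilde m_k-m\|_n^2+P\le\|m-h\|_n^2+\Gamma+2\langle\varepsilon,v\rangle_n$. By Lemma \ref{emp}(a) and \eqref{vS},
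\[
S\le2\|m-h\|_n^2+M^2k^{-\gamma}+\Gamma+4Z\sqrt{Sk/n}.
\]
The last term is at most $S/2+8Z^2k/n$. Therefore
\begin{equation}\label{ES}
\E S\le C\big(\|m-h\|^2+M^2k^{-\gamma}+k/n\big).
\end{equation}

\textit{Step 3: integrated error.} We have $T\tilde m_k-m=u_v+(Th-m)$ and $|Th-m|\le|h-m|$. Since $|u_v|\le|v|$, Lemma \ref{emp}(b) and \eqref{vS} give $\|u_v\|^2\le6S+\mathcal R$. Taking expectations and using \eqref{ES} completes the proof.\hfill$\Box$

\medskip
\noindent\textit{Proof of Corollary \ref{rates}.}
For (i), take $h=m$. For (ii) we use \cite[Theorem 2.1]{YZ}, whose normalization of the neurons gives an equivalent variation norm. It states that each $m_\A$ is uniformly within $CM^{-2t/(q+2s+1-2t)}$ of a function of variation norm at most $CM$. With $M=k^{(q+2s+1-2t)/(2q)}$, Theorem \ref{oracle} bounds the risk by $C(k^{-2t/q}+k/n)$.\hfill$\Box$

\medskip
\noindent\textit{Proof of Theorem \ref{stop}.}
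Condition on the first half of the data and on the random subsets. Put $u_k=\hat m_k^{ens}-m$ and $a_k=\|u_k\|^2$. Let $\hat a_k$ be the average of $u_k^2(X_i)-2\varepsilon_iu_k(X_i)$ over the second half. Then $\hat k$ minimizes $\hat a_k$, and $\hat a_k$ has mean $a_k$. Since $|u_k|\le2L$, H\"older's inequality bounds its variance by $\varsigma_k^2=Ca_k^{1-2/r}/n$. Hence
\[
\E\big(|\hat a_k-a_k|-a_k/2\big)_+\le\min\{\varsigma_k,\ 2\varsigma_k^2/a_k\}\le Cn^{-r/(r+2)}.
\]
Here we use the first bound in the minimum when $a_k\le n^{-r/(r+2)}$, and the second otherwise. Let $W$ be the sum of these positive parts over $k\in\mathcal K$. For every $k\in\mathcal K$,
\[
a_{\hat k}/2\le\hat a_{\hat k}+W\le\hat a_k+W\le3a_k/2+2W.
\]
Take expectations and use $|\mathcal K|\le C\ln(2n)$.\hfill$\Box$

\medskip
\noindent\textit{Proof of Corollary \ref{few}.}
Put $v=\bar m-m$, and note that $k/n\asymp k^{-\gamma}$. By \eqref{vS} and \eqref{ES} with $h=m$, and by convexity, $\|v\|_n^2=O_p(k^{-\gamma})$ and $\|v\|_s=O_p(1)$. Apply Lemma \ref{emp}(b) with $h=0$ and truncation level $3^s$ to $v/\|v\|_s$, which this truncation leaves unchanged. We get
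\[
\|v\|^2\le2\|v\|_n^2+\|v\|_s^2(k^{-\gamma}+\mathcal R)=O_p(k^{-\gamma}).
\]
By Theorem \ref{upper}(i) for the measure $\lambda$, we also have $\|\check m-\bar m\|^2\le C\|\bar m\|_s^2K^{-\rho}=O_p(k^{-\gamma})$.\hfill$\Box$

\section{Discussion}\label{s5}

The two exponents in this paper have different sources. In approximation only the directions are counted, and they range over a sphere of dimension $p-1$. In estimation every fitted neuron adds variance, and the neurons on $q$ predictors form a family of dimension $q$. Corollary \ref{few} shows that one estimator can be optimal in both senses.

Several questions remain open. Our proof for rule (B) needs backfitting, and we do not know the exact rate on the variation space without it. We also do not know whether the density conditions in Theorem \ref{upper} can be dropped. For an arbitrary design, Lemmas \ref{rec}, \ref{det} and \ref{ent}(a) give rule (A) the rate $k^{-1-(2s+1)/p}$. The penalty in \eqref{refit} is what controls the variation norm of the fit, and we have not shown that the unpenalized estimator avoids logarithmic factors. Finally, our constants depend on $p$, and the search for each direction is a nonconvex problem that we assume to be solved within a factor of two.

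\end{document}
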